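# Optimal efficiency of mesoscopic heat engines with temperature fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the highest efficiency that an $N$-body working substance with a fluctuating temperature can reach between two reservoirs. For a prescribed quasi-static Carnot cycle, Fei and Ma found that the efficiency falls short of the Carnot value $\eta_{\rm C}$ by an amount of order $N^{-1}$. Within their stochastic dynamics, we optimize over all protocols, with arbitrary driving and arbitrarily many incomplete thermal contacts. The minimal deficit is governed by the number of entropy cumulants that the hot and cold equilibrium states can share. We obtain its exponent and its exact coefficient. With one work parameter, the deficit scales as $N^{-1}$, $N^{-3/2}$ or $N^{-2}$ when the hot and cold heat capacities, as functions of entropy, cross zero times, once, or at least twice. A gas of two-level atoms realizes the exponent $3/2$. With $k$ work parameters, a generic substance cannot do better than $N^{-2k}$, and this order is attained on an open set of equations of state.

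## I. Introduction

Stochastic thermodynamics extends work, heat and entropy to systems whose fluctuations cannot be neglected [1,2]. One of its lessons is that slow driving does not guarantee reversibility. A finite system generally leaves a quasi-static adiabatic stroke in a non-canonical state, so entropy is produced when it touches the next reservoir [3,4]. Quan expressed the resulting loss of efficiency through relative entropies [5]. Fei and Ma described the effect by a stochastic differential equation (SDE) for the temperature of an $N$-body system [6]. They obtained $\eta_{\rm C}-\eta\sim N^{-1}$, and noted that this term vanishes when the heat capacity is constant.

The efficiencies in Refs. [5,6] refer to a four-stroke cycle. Lekscha *et al.* showed that a Carnot-like cycle is optimal among sequences of unitary strokes and *complete* thermalizations [7]. Entropy production under restricted energy functions has also been bounded for continuous-time dynamics with a single reservoir [8]. In resource theories, matching the relative entropy fluctuations of two states removes the leading finite-size correction to their conversion rate [9]. These works leave open the best efficiency of an $N$-body engine whose contacts may be interrupted at will. They also leave open whether $N^{-1}$ is the true order of its deficit.

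In this study we answer both questions for the dynamics of Ref. [6]. We derive a lower bound on the deficit that holds for every protocol. Under explicit nondegeneracy conditions, we then construct Carnot cycles that attain the bound asymptotically. The $N^{-1}$ law turns out to be the first member of a hierarchy.

Section II defines the model and states the result. Section III gives the relaxation of the entropy cumulants, and Sec. IV proves the bound. Section V constructs the optimal cycles and treats examples, and Sec. VI concludes.

## II. Mesoscopic engines under arbitrary driving

### A. SDE for the system's entropy

We set $k_{\rm B}=1$. The substance has fluctuating entropy $Nx$, energy $E=Ne(x,\lambda)$ and temperature $T=\partial_xe$. The work parameter $\lambda$ ranges over a compact convex set $\Omega\subset\mathbb R^k$ with nonempty interior. In contact with a reservoir at temperature $T_r$, $r\in\{{\rm h},{\rm c}\}$, the energy obeys the Itô equation of Ref. [6],

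$$
dE=N\partial_\lambda e\cdot d\lambda+\Gamma(T_r-T)\,dt+\sqrt{2\Gamma T_rT}\,d\mathcal B_t. \tag{1}
$$

Here $\mathcal B$ is a Wiener process, and the coupling $\Gamma\ge0$ may depend on time.

Let $s(T,\lambda)$ be the inverse function of $T(x,\lambda)$, and let $c=T\partial_Ts$ be the specific heat. We assume that $e$ is smooth, that $T>0$, and that on $\mathbb R\times\Omega$

$$
0<c_-\le c\le c_+,\qquad |\partial_x^j\ln T|\le C_j\ \ (j\ge1),\qquad |\partial_\lambda\ln T|\le C(1+|x|). \tag{2}
$$

In particular, $T$, $1/T$ and their $x$-derivatives grow at most exponentially in $x$.

Introduce the contact time $d\tau=\Gamma\,dt/N$ and the ratio $a=T_r/T(x,\lambda)$. Itô's formula turns Eq. (1) into

$$
dx=\left(a-1+N^{-1}\partial_xa\right)d\tau+\sqrt{2a/N}\,d\mathcal B_\tau . \tag{3}
$$

The term in $d\lambda$ has dropped out. An adiabatic stroke takes no contact time and leaves $x$ unchanged.

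### B. Protocols and efficiency

A protocol is a piecewise constant choice of reservoir $r(\tau)$ together with a piecewise continuous function $\lambda(\tau)$. Jumps of $\lambda$ represent adiabatic strokes. There are finitely many breaks in any bounded interval, but their rate is unrestricted. The engine starts in an equilibrium state, and the protocol need not be periodic.

Let $W$ be the mean work output and $Q_{\rm h}$ the net mean heat drawn from the hot reservoir. For protocols with $Q_{\rm h}\to\infty$ we set $\eta=\limsup_{\tau\to\infty}W/Q_{\rm h}$. For a periodic protocol this is the usual efficiency of the limit cycle. We write $\eta_N^*$ for the supremum over all protocols, and $\eta_{\rm C}=1-T_{\rm c}/T_{\rm h}$.

### C. Optimal efficiency

For a pair $\zeta=(\lambda_{\rm h},\lambda_{\rm c})\in\Omega^2$, define

$$
\chi_j(T,\lambda)=T^{j-1}\partial_T^{j-1}s(T,\lambda),\qquad \Delta_j(\zeta)=\chi_j(T_{\rm h},\lambda_{\rm h})-\chi_j(T_{\rm c},\lambda_{\rm c}). \tag{4}
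$$

Thus $\chi_1=s$, $\chi_2=c$ and $\chi_3=T\partial_Tc-c$. We will see that $\chi_j$ is the $j$th equilibrium cumulant of the entropy, per particle. The matching sets are

$$
Z_j=\{\zeta:\ \Delta_1(\zeta)=\dots=\Delta_j(\zeta)=0\}. \tag{5}
$$

We assume that $Z_1$ is nonempty and that some $Z_j$ is empty. The **matching order** $m$ is the largest index with $Z_m\neq\emptyset$, and we put $n=m+1$. We abbreviate $s(\zeta)=s(T_{\rm h},\lambda_{\rm h})$ and $c_r=c(T_r,\lambda_r)$. On $Z_m$, define

$$
\mathcal D_{r\to r'}(\zeta)=
\begin{cases}
\dfrac12\left(\dfrac{c_r}{c_{r'}}-1-\ln\dfrac{c_r}{c_{r'}}\right), & m=1,\\[3mm]
\dfrac{\Delta_n^2}{2\,n!\,c^{\,n}}, & m\ge2,
\end{cases} \tag{6}
$$

where $c=c_{\rm h}=c_{\rm c}$ in the second line. Finally, let

$$
K=\inf_{\substack{\zeta,\zeta'\in Z_m\\ s(\zeta')>s(\zeta)}}\frac{\mathcal D_{{\rm c}\to{\rm h}}(\zeta)+\mathcal D_{{\rm h}\to{\rm c}}(\zeta')}{s(\zeta')-s(\zeta)}, \tag{7}
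$$

with $K=\infty$ if there is no such pair. Since $Z_m$ is compact and $\Delta_n$ does not vanish on it, $K>0$. We call a point of $Z_m$ *regular* if it is interior to $\Omega^2$ and the gradients of $\Delta_1,\dots,\Delta_{m-1}$ are linearly independent there.

Our result has two parts.

**(i)** For every such substance,

$$
\liminf_{N\to\infty}N^{m}\,(\eta_{\rm C}-\eta_N^*)\ \ge\ \frac{T_{\rm c}}{T_{\rm h}}\,K. \tag{8}
$$

If $m=1$, or if regular points are dense in $Z_m$, the limit exists and equals the right-hand side.

**(ii)** Suppose that $m=2k$ and that $Z_m$ is a single interior point $\zeta_*$, so that $K=\infty$. Suppose also that $(s,\Delta_1,\dots,\Delta_{m-1})$ are local coordinates at $\zeta_*$, in which $\alpha=\partial\Delta_m/\partial s\ne0$. Then

$$
\lim_{N\to\infty}N^{m-1/2}\,(\eta_{\rm C}-\eta_N^*)=\frac{T_{\rm c}}{T_{\rm h}}\,K_*,\qquad K_*=\frac{|\alpha\,\Delta_n|}{m!\,\sqrt{m+1}\;c^{\,m+1/2}}, \tag{9}
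$$

with all quantities evaluated at $\zeta_*$.

In what follows $N$ is large. Constants $C$ and error terms are uniform in time and in the protocol.

## III. Fokker–Planck equation for the system's entropy

Let $U=e/T_r-x$. The density $p(x,\tau)$ of Eq. (3) satisfies

$$
\partial_\tau p=\frac1N\,\partial_x\!\left[a\,p\,\partial_x\ln\frac p\pi\right],\qquad \pi\propto e^{-NU}. \tag{10}
$$

Here $\pi$ is the stationary state of Ref. [6], written in the variable $x$. In this section $s$, $c$ and $\chi_j$ are evaluated at the current $(T_r,\lambda)$. The function $U$ is convex, with $U_x=1/a-1$, minimum at $x=s$, and $U_{xx}(s)=1/c$.

Define $u=N^{-1/2}\partial_x\ln(p/\pi)$ and $J=\langle au^2\rangle^{1/2}$, where brackets denote averages over $p$. With $f'=N^{-1/2}\partial_xf$, integration by parts gives

$$
\frac{d}{d\tau}\langle f\rangle=-\langle a\,u\,f'\rangle,\qquad \langle uf\rangle=\langle\sqrt N\,U_xf-f'\rangle. \tag{11}
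$$

Combined with the Cauchy–Schwarz inequality, the first identity bounds currents by dissipation, as in Ref. [10]. The second is an identity of Stein type [11].

Let $y_j$ and $\bar y_j$ be the $j$th cumulants of $\sqrt N x$ under $p$ and under $\pi$. Consider the generating function $\ln\int e^{N(tx-U)}dx$. Its exponent is maximal at $x=s((1+t)T_r,\lambda)$, and this value is also the $t$-derivative of $\max_x(tx-U)$. In Laplace's method, the logarithm of the prefactor has $t$-derivatives bounded uniformly in $N$ and $\lambda$. Hence

$$
\bar y_j=N^{1-j/2}\left[\chi_j+O(N^{-1})\right]. \tag{12}
$$

No protocol can broaden the distribution beyond the scale of equilibrium fluctuations. Appendix A shows that

$$
|\langle x\rangle|\le C,\qquad \left\langle\cosh\left[\sqrt N(x-\langle x\rangle)\right]\right\rangle\le C. \tag{13}
$$

From this, Appendix B derives three sets of estimates. First, for all $J$ and all $j\le n$,

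$$
|\dot y_j|\le CJ,\qquad |y_j-\bar y_j|\le C(J+N^{-n}). \tag{14}
$$

Second, for all $J$ and up to errors $O[(1+J)^3N^{-1/2}]$,

$$
\dot y_2=-2\left(\frac{y_2}{c}-1\right),\qquad \left(\frac{y_2}{c}-1\right)^2\le y_2J^2. \tag{15}
$$

Third, for $J\le1$ and with $\omega=J+N^{-1/2}$,

$$
\dot y_j=-\frac jc\,(y_j-\bar y_j)+O(\omega J+N^{-n}), \tag{16}
$$

$$
\sum_{j=1}^n\frac jc\,\frac{(y_j-\bar y_j)^2}{j!\,c^{\,j}}\le(1+C\omega)J^2+CN^{-n}. \tag{17}
$$

Apart from the negligible term $N^{-n}$, the errors in Eqs. (16) and (17) are relative to $J$. This allows us to resolve dissipation far below $k_{\rm B}$ per cycle.

## IV. Stochastic thermodynamics

### A. Entropy balance

The mean stochastic entropy is $\mathcal S=N\langle x\rangle-\langle\ln p\rangle$. Equations (10) and (11) give

$$
\dot{\mathcal S}=\frac{\dot Q_r}{T_r}+J^2,\qquad \frac{\dot Q_r}{T_r}=-\sqrt N\langle u\rangle=O(\sqrt N J). \tag{18}
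$$

The total entropy production is therefore $\Sigma=\int J^2d\tau$. By Eq. (13), the mean energy is $O(N)$ and $\mathcal S$ is bounded above by $CN$. The first law then yields

$$
W\le\eta_{\rm C}Q_{\rm h}-T_{\rm c}\Sigma+O(N). \tag{19}
$$

It remains to bound $\Sigma$ from below by a multiple of $Q_{\rm h}$.

### B. Entropy production in a change of reservoir

Set $\epsilon=N^{1-n/2}$. Let $\mathcal M_r$ be the set of vectors $\bar y=(\bar y_1,\dots,\bar y_n)$ of the equilibrium states of reservoir $r$. Since $Z_n$ is empty, Eq. (12) shows that $\mathcal M_{\rm h}$ and $\mathcal M_{\rm c}$ are at least a constant times $\epsilon$ apart.

We call a time *quiet* if $J\le\epsilon/\ln N$, and *loud* if $J>\epsilon\ln N$. Limit points of quiet times also count as quiet, with $r$ and $\lambda$ taken as the corresponding limits. At a quiet time,

$$
y=\bar y+o(\epsilon),\qquad \mathcal S=Ns+o(\sqrt N). \tag{20}
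$$

The first relation follows from Eq. (14). For the second, note that the density of $\sqrt Nx$ has bounded variance. It is also bounded by its total variation, which is at most $\langle|u|\rangle+\sqrt N\langle|U_x|\rangle\le C$. Hence $\langle\ln p\rangle=\frac12\ln N+O(1)$.

The hot and cold quiet times thus form disjoint closed sets, and they alternate finitely often in a bounded interval. A *passage* is an interval that joins quiet times of different reservoirs and has no quiet time in its interior. It may contain any number of contacts with either reservoir. If its entropy production is $\sigma$, then

$$
\int d\tau\le\frac{\sigma\ln^2N}{\epsilon^2},\qquad \int J\,d\tau\le\frac{\sigma\ln N}{\epsilon},\qquad \int_{\rm loud}J\,d\tau\le\frac{\sigma}{\epsilon\ln N}. \tag{21}
$$

Consider a sequence of passages from $r$ to $r'$ with $N\to\infty$ and $\sigma=O(\epsilon^2)$. We call such passages *cheap*. By Eqs. (14) and (21), the vector $\bar y$ stays within $O(\epsilon\ln N)$ of the initial $y$ at all non-loud times. By Eq. (12), the values of $\chi_j$ at any two non-loud times then differ by

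$$
O\!\left(N^{(j-n)/2}\ln N+N^{-1}\right). \tag{22}
$$

The first $m$ cumulants are therefore frozen. After passing to a subsequence, $(\chi_1,\dots,\chi_m)$ has a common limit $\chi^*$ at all non-loud times.

**Crossing an interval.** First let $m\ge2$, and put $Y=y_j/\epsilon$ and $\bar Y=\bar y_j/\epsilon$. Suppose that $Y$ crosses an interval of bounded length, from its endpoint $Y_0$ to its endpoint $Y_1$. Suppose also that $\bar Y$ stays outside the interior of this interval at non-loud times.

Let $\Phi(Y)=(Y_1-Y)^2/2$ in the interval, extended continuously by constants outside it. While $Y$ is inside and the time is not loud,

$$
(Y_1-Y)(\bar Y-Y)\le(\bar Y-Y)^2 .
$$

Equation (16) then gives $-\dot\Phi\le(j/c)(\bar Y-Y)^2$, up to an error whose integral is $o(1)$ by Eq. (21). Loud times change $\Phi$ by only $O(1/\ln N)$, by Eqs. (14) and (21). We integrate and use Eq. (17), noting that $c$ is frozen. The result is

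$$
\frac{\sigma}{\epsilon^2}\ge\sum_j\frac{(Y_1-Y_0)_j^2}{2\,j!\,c^{\,j}}-o(1), \tag{23}
$$

where the sum runs over any cumulants that make such a crossing.

For $m=1$ we have $\epsilon=1$. We take $Y=y_2$, $\bar Y=c$ and $\Phi=\frac12[Y/Y_1-1-\ln(Y/Y_1)]$. Up to integrated errors $o(1)$, Eq. (15) gives

$$
-\dot\Phi=\frac{(Y/Y_1-1)(Y/c-1)}{Y}\le\frac{(Y/c-1)^2}{Y}\le J^2 .
$$

Hence $\sigma\ge\Phi(Y_0)-o(1)$.

**Cost in case (i).** For each reservoir, let $X_r$ be the set of values of $\chi_n(T_r,\lambda)$ over all $\lambda$ whose first $m$ cumulants equal $\chi^*$. The sets $X_{\rm h}$ and $X_{\rm c}$ are compact, and they are disjoint because $Z_n$ is empty. By compactness of $\Omega$, the value $\bar y_n/\epsilon$ lies within $o(1)$ of their union at all non-loud times.

By Eq. (20), and along a further subsequence, $y_n/\epsilon$ runs from a point of $X_r$ to a point of $X_{r'}$. Between these two points, let $Y_1$ be the first element of $X_{r'}$, and let $Y_0$ be the last element of $X_r$ before it. The open interval between $Y_0$ and $Y_1$ meets neither set. We apply the crossing estimate to a slightly shorter interval and then let the shortening tend to zero. The values $Y_0$ and $Y_1$ belong to a pair $\zeta\in Z_m$, so

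$$
\liminf\ \sigma/\epsilon^2\ge\mathcal D_{r\to r'}(\zeta), \tag{24}
$$

where $s(\zeta)$ is the limiting entropy per particle of the passage.

**Cost in case (ii).** Write the entropy at the hot end of the passage as $s=s(\zeta_*)+\xi/\sqrt N$, and suppose that $\xi$ is bounded. Take one hot and one cold value of $\lambda$, both at non-loud times. Since $Z_m=\{\zeta_*\}$, this pair tends to $\zeta_*$.

By Eq. (22), the coordinates $(s,\Delta_1,\dots,\Delta_{m-1})$ of the pair are within $O(N^{-1}\ln N)$ of $(s(\zeta_*)+\xi/\sqrt N,0,\dots,0)$. Up to $o(1)$, therefore, $\bar y_m/\epsilon$ takes just one hot and one cold value, and these differ by $\alpha\xi$. The same holds for $\bar y_n/\epsilon$, with difference $\Delta_n$. Equations (20) and (23) give

$$
\frac{\sigma}{\epsilon^2}\ge A\xi^2+B-o(1),\qquad A=\frac{\alpha^2}{2\,m!\,c^m},\quad B=\frac{\Delta_n^2}{2\,n!\,c^n}. \tag{25}
$$

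Note that $K_*=2\sqrt{AB}$, so $A\xi^2+B\ge K_*|\xi|$.

### C. Bound for arbitrary protocols

In case (i), let $\nu=m$ and fix $0<K'<K$. In case (ii), let $\nu=m-\frac12$ and fix $0<K'<K_*$. Take any cold-to-hot passage and any hot-to-cold passage. Let their costs be $\sigma_1,\sigma_2$, and let the entropies at their hot ends be $\mathcal S_1,\mathcal S_2$. We claim that for all large $N$

$$
\sigma_1+\sigma_2\ge K'N^{-\nu}(\mathcal S_2-\mathcal S_1). \tag{26}
$$

Suppose that this fails along a sequence $N\to\infty$.

In case (i), the right-hand side equals $K'\epsilon^2[s_2-s_1+o(1)]$ by Eq. (20), so both passages are cheap. Equation (24) then gives $\zeta,\zeta'\in Z_m$ with

$$
0<\mathcal D_{{\rm c}\to{\rm h}}(\zeta)+\mathcal D_{{\rm h}\to{\rm c}}(\zeta')\le K'[s(\zeta')-s(\zeta)].
$$

This contradicts Eq. (7).

In case (ii), the right-hand side equals $K'\epsilon^2[\xi_2-\xi_1+o(1)]$. If $\Xi=\max_i|\xi_i|$ is bounded along a subsequence, Eq. (25) gives a contradiction in the same way. Otherwise $\Xi\to\infty$, and the passage with $|\xi|=\Xi$ has $\sigma\le C\Xi\epsilon^2$. By Eqs. (14) and (21), $y_1$ changes during this passage by only $O(\Xi\epsilon\ln N)=o(\Xi)$.

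The hypotheses of (ii) imply $\max_{j\le m}|\Delta_j(\zeta)|\ge\delta_0|s(\zeta)-s(\zeta_*)|$ on $\Omega^2$, for some $\delta_0>0$. By Eq. (12), there is then a $\delta>0$ such that $y$ is never within $\delta\Xi\epsilon$ of both $\mathcal M_{\rm h}$ and $\mathcal M_{\rm c}$ during the passage. The distance from $y$ to $\mathcal M_{\rm h}$ must therefore traverse the range $[\delta\Xi\epsilon/2,\ \delta\Xi\epsilon]$. While it does so, $y$ is at least $\delta\Xi\epsilon/2$ from both sets. Equation (14) then gives $J\ge\Xi\epsilon/C$ for either reservoir, and the distance changes at a rate of at most $CJ$. Hence $\sigma\ge\Xi^2\epsilon^2/C$, which contradicts $\sigma\le C\Xi\epsilon^2$. This proves Eq. (26).

Now follow an arbitrary protocol up to any final time. A *hot run* is a maximal interval that begins and ends at hot quiet times and contains no cold quiet time. By Eq. (18),

$$
\frac{Q_{\rm h}}{T_{\rm h}}\le\int_{r={\rm h}}\dot{\mathcal S}\,d\tau\le\sum_{\rm runs}(\mathcal S_{\rm end}-\mathcal S_{\rm start})+2\int_{\text{not quiet}}|\dot{\mathcal S}|\,d\tau .
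$$

Every run, except possibly the first and the last, lies between two passages and obeys Eq. (26). Each passage borders only one hot run. The two exceptional runs contribute $O(N)$. At times that are not quiet, Eq. (18) gives $|\dot{\mathcal S}|\le CN^{m/2}(\ln N)J^2$. Consequently,

$$
\frac{Q_{\rm h}}{T_{\rm h}}\le\left[\frac{N^\nu}{K'}+CN^{m/2}\ln N\right]\Sigma+O(N). \tag{27}
$$

In both cases $m/2<\nu$. We insert Eq. (27) into Eq. (19) and take $\tau\to\infty$, then $N\to\infty$, and finally $K'\to K$ or $K_*$. This proves the lower bounds on the deficit in Eqs. (8) and (9).

## V. Fluctuating Carnot cycle

### A. Attaining the bound

Consider the quasi-static cycle that switches from the cold to the hot reservoir at a pair $\zeta$, and back at a pair $\zeta'$. Its entropy production and heat intake are [5–7]

$$
\Sigma=D(\pi_{\rm c}\|\pi_{\rm h})_\zeta+D(\pi_{\rm h}\|\pi_{\rm c})_{\zeta'},\qquad \frac{Q_{\rm h}}{T_{\rm h}}=N[s(\zeta')-s(\zeta)]+O(1+\Sigma), \tag{28}
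$$

where $D$ is the relative entropy. Its deficit is $\eta_{\rm C}-\eta=T_{\rm c}\Sigma/Q_{\rm h}$.

At fixed $N$, this cycle is a limit of admissible protocols. Replace each isotherm by $M$ small steps, each held for a long time. The Lyapunov inequality of Appendix A implies that the mean energy relaxes exponentially during a hold [12]. By Eq. (2), each step dissipates a relative entropy $O(M^{-2})$, so the total tends to zero as $M\to\infty$.

Put $\phi=N(U_{\rm h}-U_{\rm c})$ and $\pi_t\propto\pi_{\rm c}e^{-t\phi}$. Taylor's formula for $\ln\langle e^{-t\phi}\rangle_{\pi_{\rm c}}$ gives

$$
D(\pi_{\rm c}\|\pi_{\rm h})=\int_0^1(1-t)\,{\rm Var}_{\pi_t}\phi\,dt,\qquad D(\pi_{\rm h}\|\pi_{\rm c})=\int_0^1t\,{\rm Var}_{\pi_t}\phi\,dt. \tag{29}
$$

For $m=1$ and $\zeta\in Z_1$, Laplace's method reduces these to the relative entropies of two Gaussians with the same center. These are the values in Eq. (6), as found in Ref. [6].

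For $m\ge2$, the adiabats must be retuned by $O(N^{-1})$. Let $\zeta_N\in Z_{m-1}$ tend to a regular point $\zeta_0\in Z_m$, with $\sqrt N\Delta_m(\zeta_N)\to\mu$. Define

$$
G_j(\zeta)=\partial_x^j(U_{\rm h}-U_{\rm c})\quad\text{at }x=s_{\rm c}\equiv s(T_{\rm c},\lambda_{\rm c}).
$$

The function $1+\partial_xU_r$ is the inverse of $\theta\mapsto s(\theta T_r,\lambda_r)$, whose value and derivatives at $\theta=1$ are the $\chi_j$. Differentiating this inverse relation shows that the $G_j$ depend on the $\Delta_j$ in a triangular way. In particular:

- $G_1,\dots,G_{m-1}$ vanish on $Z_{m-1}$ and have independent gradients at $\zeta_0$.
- $\sqrt NG_m(\zeta_N)\to-\mu/c^m$.
- $G_n(\zeta_0)=-\Delta_n/c^n$.

In the variable $w=\sqrt{N/c_{\rm c}}\,(x-s_{\rm c})$, Taylor's formula reads

$$
\frac\phi\epsilon={\rm const}+\sum_{j=1}^nN^{(n-j)/2}\,\frac{c_{\rm c}^{\,j/2}G_j}{j!}\,w^j+O\!\left(N^{-1/2}|w|^{n+1}e^{C|w|/\sqrt N}\right).
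$$

By the implicit function theorem, a shift of $\zeta_N$ by $O(N^{-1})$ can give $G_1,\dots,G_{m-1}$ any prescribed values of size $O(N^{-1})$. We can therefore choose the coefficients of $w,\dots,w^{m-1}$ freely, without changing the limits of those of $w^m$ and $w^n$. We choose them so that, up to an additive constant,

$$
\frac\phi\epsilon\to-\frac{\mu}{m!\,c^{m/2}}\,{\rm He}_m(w)-\frac{\Delta_n}{n!\,c^{n/2}}\,{\rm He}_n(w),
$$

where ${\rm He}_j$ are the monic Hermite polynomials.

Under $\pi_t$, the variable $w$ tends to a standard Gaussian. Convexity of $U_{\rm h}$ and $U_{\rm c}$ gives uniform exponential tails, so the variances in Eq. (29) converge. By orthogonality of the Hermite polynomials, both relative entropies equal

$$
\epsilon^2\left[\frac{\mu^2}{2\,m!\,c^m}+\frac{\Delta_n^2}{2\,n!\,c^n}+o(1)\right]. \tag{30}
$$

This has the form familiar from the entropic central limit theorem [13].

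In case (i), take $\zeta_N=\zeta_0$ and $\mu=0$ at two regular points that nearly attain the infimum (7). For $m=1$, any two such points of $Z_1$ will do. Equation (28) then gives equality in Eq. (8).

In case (ii), take the points of $Z_{m-1}$ with $s=s(\zeta_*)\mp\sqrt{B/(AN)}$. Then $\Sigma\simeq4B\epsilon^2$ and $Q_{\rm h}/T_{\rm h}\simeq2\sqrt{NB/A}$. Their ratio is $K_*N^{1/2-m}$, which completes the proof of Eq. (9). In this case the optimal cycle spans an entropy of order $\sqrt N$, comparable to the fluctuations themselves.

### B. One work parameter

Let $k=1$ and $\partial_\lambda s\ne0$, and suppose that the entropy ranges of the two isotherms overlap in an interval. Then $Z_2$ is the set of zeros of $c_{\rm h}(s)-c_{\rm c}(s)$. If these zeros are interior and simple, and $\Delta_3\neq0$ at each of them, we obtain:

| Number of zeros | $\eta_{\rm C}-\eta_N^*$ | Coefficient |
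|---|---|---|
| none | $\propto N^{-1}$ | Eq. (8), $m=1$ |
| one | $\propto N^{-3/2}$ | Eq. (9), $m=2$ |
| two or more | $\propto N^{-2}$ | Eq. (8), $m=2$ |

*Power-law traps.* The example of Refs. [5,6] has $c=d(1/2+1/\lambda)$ in $d$ dimensions, independent of $T$. The condition $\Delta_2=0$ forces $\lambda_{\rm h}=\lambda_{\rm c}$, and then $\Delta_1>0$. Thus $m=1$, and no protocol can improve the order $N^{-1}$ for this substance.

*Two-level atoms with tunable splitting.* Consider a gas in a fixed container, with translational specific heat $c_0$ and level splitting $\lambda>0$. With $v=\lambda/T$,

$$
s=c_0\ln T+g(v),\qquad g(v)=\ln(1+e^{-v})+\frac{v}{1+e^v},
$$

$$
c=c_0+\varphi(v),\qquad \varphi(v)=\frac{v^2}{4\cosh^2(v/2)} .
$$

The matching conditions are $g(v_{\rm c})-g(v_{\rm h})=c_0\ln(T_{\rm h}/T_{\rm c})$ and $\varphi(v_{\rm c})=\varphi(v_{\rm h})$. The Schottky function $\varphi$ has a single maximum, so $v_{\rm c}$ and $v_{\rm h}$ lie on opposite sides of it. As their common value of $\varphi$ falls from the maximum to zero, $g(v_{\rm c})-g(v_{\rm h})$ increases strictly from $0$ to $\ln2$. There is thus exactly one solution whenever $c_0\ln(T_{\rm h}/T_{\rm c})<\ln2$. We take it to be interior to $\Omega^2$.

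Let $b=v_{\rm h}\tanh(v_{\rm h}/2)-v_{\rm c}\tanh(v_{\rm c}/2)$. From $dg/dv=-\varphi/v$ and $v\,d\varphi/dv=\varphi\,[2-v\tanh(v/2)]$, we find $\alpha=b$ and $\Delta_3=\varphi b$. Hence

$$
\eta_{\rm C}-\eta_N^*\simeq\frac{T_{\rm c}}{T_{\rm h}}\,\frac{\varphi\,b^2}{2\sqrt3\,(c_0+\varphi)^{5/2}}\,N^{-3/2}. \tag{31}
$$

*Two-level atoms with tunable volume.* Now fix the splitting $\varepsilon_0$ and let $\lambda$ be the logarithm of the volume per particle, so that $s=\lambda+c_0\ln T+g(\varepsilon_0/T)$. Choose $\varepsilon_0$ so that $T_{\rm h}$ and $T_{\rm c}$ lie at equal heights on the two sides of the Schottky peak. Then $Z_2=Z_1$ and $\Delta_3=\varphi b\neq0$, with $v_r=\varepsilon_0/T_r$. If $\ell>0$ is the length of the common entropy range, Eq. (8) gives

$$
\eta_{\rm C}-\eta_N^*\simeq\frac{T_{\rm c}}{T_{\rm h}}\,\frac{\varphi^2b^2}{6\,(c_0+\varphi)^3\,\ell}\,N^{-2}. \tag{32}
$$

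### C. Several work parameters

Let $\psi_j^r(T)$ equal $(T/T_r-1)^{j-1}/(j-1)!$ near $T_r$, and vanish outside a small neighborhood of $T_r$. Adding $\sum_{j\le2k+1}\delta_j\psi_j^{\rm h}$ to $s$ shifts each $\Delta_j$ by $\delta_j$.

The image of $\Omega^2\subset\mathbb R^{2k}$ under $(\Delta_1,\dots,\Delta_{2k+1})$ is a compact set of measure zero in $\mathbb R^{2k+1}$. Hence $Z_{2k+1}$ is empty for all small perturbations $(\delta_j)$ outside a closed null set. In this sense a generic substance has $m\le2k$. By Eq. (8), its deficit is at least a positive constant times $N^{-2k}$ for every protocol.

This order is attained. For small $\delta>0$ and a sufficiently large cube $\Omega$ centered at the origin, take

$$
s=\lambda_1+\ln T+\delta\left[\sum_{i=2}^k\lambda_i\left(\psi_i^{\rm h}+\psi_{k+i-1}^{\rm c}\right)+(\lambda_1^2-1)\,\psi_{2k}^{\rm h}+\psi_{2k+1}^{\rm h}\right].
$$

The mismatches are

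$$
\Delta_1=\lambda_{{\rm h},1}-\lambda_{{\rm c},1}+\ln\frac{T_{\rm h}}{T_{\rm c}},\qquad \Delta_i=\delta\lambda_{{\rm h},i},\qquad \Delta_{k+i-1}=-\delta\lambda_{{\rm c},i}\quad(2\le i\le k),
$$

$$
\Delta_{2k}=\delta(\lambda_{{\rm h},1}^2-1),\qquad \Delta_{2k+1}=\delta .
$$

The set $Z_{2k}$ consists of two points, at which $c=1$ and whose entropies differ by $2$. Therefore

$$
\eta_{\rm C}-\eta_N^*\simeq\frac{T_{\rm c}}{T_{\rm h}}\,\frac{\delta^2}{2\,(2k+1)!}\,N^{-2k}. \tag{33}
$$

The Jacobian of $(\Delta_1,\dots,\Delta_{2k})$ is invertible at both points, so the exponent survives all sufficiently small smooth perturbations of $s$. Replacing $\lambda_1^2-1$ by $\lambda_1$ gives the exponent $2k-\frac12$, which is stable for the same reason.

## VI. Conclusion and outlook

We have found the asymptotically optimal efficiency of a mesoscopic engine governed by Eq. (1). The loss arises from the lowest entropy cumulants that cannot be matched between the two reservoirs. Incomplete thermalization and rapid switching do not reduce it at leading order, whereas the placement of the adiabats can change its exponent. In the most favorable generic situation, each additional work parameter gains two powers of $1/N$.

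The results have three limitations. Equation (1) presupposes that the substance equilibrates internally much faster than it is driven. The bound on the specific heat excludes critical points and phase coexistence. For degenerate matching sets we have proved only the inequality (8).

Natural next steps are to allow a diverging specific heat, and to include constraints on the power and on the precision of the controls.

## Appendix A: Moment bound for arbitrary protocols

Let $x_0(\tau)$ solve $\dot x_0=a(x_0)-1$, starting from the minimum of the initial $U$. It stays in the compact interval spanned by the values $s(T_r,\lambda)$, so $a(x_0)$ lies between positive constants.

Since $-\partial_x\ln a=1/c\ge1/c_+$, the difference $a(x)-a(x_0)$ has the sign of $x_0-x$. For some $\delta>0$ it also satisfies

$$
|a(x)-a(x_0)|\ge\delta\,[1+a(x)]\min(|x-x_0|,1).
$$

Put $q=\sqrt N(x-x_0)$, and let $L$ be the generator of Eq. (3). Then

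$$
\begin{aligned}
(\partial_\tau+L)\cosh q&=\sqrt N\,[a(x)-a(x_0)]\sinh q+a\cosh q+N^{-1/2}\,\partial_xa\,\sinh q\\
&\le-\delta(1+a)\min(|q|,\sqrt N)\,|\sinh q|+(1+c_-^{-1})\,a\cosh q\\
&\le C-\cosh q
\end{aligned}
$$

for large $N$. The last step holds because the first term dominates outside a bounded range of $q$, while $a$ is bounded inside that range.

The initial mean of $\cosh q$ is bounded by Laplace's method. Dynkin's formula, with the usual stopping argument, shows that the process does not explode and that $\langle\cosh q\rangle\le C$ at all times. In particular $|\langle x\rangle-x_0|\le CN^{-1/2}$, and Eq. (13) follows.

Consequently, any fixed polynomial in $z=\sqrt N(x-\langle x\rangle)$ multiplied by $e^{C|x|}$ has a bounded mean. This controls all the Taylor remainders below.

## Appendix B: Relaxation of the cumulants

**General bounds.** We have $\dot y_1=-\langle au\rangle$, and the other cumulants are polynomials in the moments of $z$. The first identity in Eq. (11) and the Cauchy–Schwarz inequality therefore give $|\dot y_j|\le CJ$.

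The second identity with $f=1$ gives $\langle u\rangle=\sqrt NU_x(\langle x\rangle)+O(N^{-1/2})$. Since $|\langle u\rangle|\le CJ$ and $U_{xx}$ is bounded below on compact sets,

$$
\sqrt N\,|\langle x\rangle-s|\le C(J+N^{-1/2}). \tag{B1}
$$

Together with Eqs. (12) and (13), this proves Eq. (14) for $J\ge1$.

**Variance.** Taking $f=z$ and expanding $U_x$ about $\langle x\rangle$, we obtain

$$
\langle uz\rangle=\frac{y_2}{c}-1+O[(1+J)N^{-1/2}].
$$

Both $|a-1|$ and $|1/a-1|$ are at most $C|x-s|e^{C|x|}$. Hence

$$
\dot y_2=-2\langle auz\rangle=-2\langle uz\rangle+O[J(1+J)N^{-1/2}],
$$

$$
\langle uz\rangle^2\le J^2\langle z^2/a\rangle=J^2\left\{y_2+O[(1+J)N^{-1/2}]\right\}.
$$

These relations give Eq. (15).

**Higher cumulants.** Let $J\le1$ and $w=\sqrt{N/c}\,(x-s)$. By Eq. (B1), the moment bounds also hold for $w$. Define

$$
h_j=\langle{\rm He}_j(w)\rangle-\langle{\rm He}_j(w)\rangle_\pi,\qquad b_j=\sqrt c\,\langle u\,{\rm He}_{j-1}(w)\rangle=O(J).
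$$

Write $\sqrt{Nc}\,U_x=w+R(w)$. The function $R$ is a polynomial of degree $2n$ with coefficients $O(N^{-1/2})$, plus a remainder whose contribution to the averages below is $O(N^{-n})$. Using ${\rm He}_j=w\,{\rm He}_{j-1}-\partial_w{\rm He}_{j-1}$ in Eq. (11), we find

$$
\langle{\rm He}_j\rangle=b_j-\langle R\,{\rm He}_{j-1}\rangle .
$$

The same identity holds under $\pi$ with $b_j=0$, so $\langle{\rm He}_j\rangle_\pi=O(N^{-1/2})$. Subtracting the two identities gives, for every fixed $j$,

$$
|h_j-b_j|\le CN^{-1/2}\max_{i<j+2n}|h_i|+CN^{-n}.
$$

We start from $h_i=O(1)$ and iterate this inequality $2n$ times. The result is $h_j=O(J+N^{-n})$, and then

$$
h_j=b_j+O(N^{-1/2}J+N^{-n}). \tag{B2}
$$

In particular, all Hermite moments with $j\ge1$ are $O(\omega)$. Holding $s$ and $c$ at their current values, Eq. (11) also gives

$$
\frac{d}{d\tau}\langle{\rm He}_j\rangle=-\frac j{\sqrt c}\,\langle au\,{\rm He}_{j-1}\rangle=-\frac jc\,b_j+O(N^{-1/2}J). \tag{B3}
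$$

The cumulants $\kappa_j$ of $w$ obey the formal identity

$$
\sum_{j\ge1}\kappa_j\frac{t^j}{j!}-\frac{t^2}2=\ln\left(1+\sum_{j\ge1}\langle{\rm He}_j\rangle\frac{t^j}{j!}\right).
$$

Thus $\kappa_j-\delta_{j2}$ equals $\langle{\rm He}_j\rangle$ plus terms that are at least quadratic in the Hermite moments. Equations (B2) and (B3) become

$$
\frac{y_j-\bar y_j}{c^{\,j/2}}=b_j+O(\omega J+N^{-n}),\qquad \frac{\dot y_j}{c^{\,j/2}}=-\frac jc\,b_j+O(\omega J). \tag{B4}
$$

This proves Eq. (16), and also Eq. (14) for $J\le1$.

Finally, let $P=\sum_{j\le n}b_j{\rm He}_{j-1}/(j-1)!$ and $I=\sum_{j\le n}b_j^2/(j-1)!$. The Hermite moments are $O(\omega)$, so $\langle{\rm He}_i{\rm He}_j/a\rangle=j!\,\delta_{ij}+O(\omega)$. The Cauchy–Schwarz inequality gives

$$
I^2=c\,\langle uP\rangle^2\le cJ^2\langle P^2/a\rangle\le(1+C\omega)\,cJ^2I .
$$

Dividing by $I$ and inserting Eq. (B4) yields Eq. (17).
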